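\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{para}[theorem]{}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\un}{\underline{n}}
\newcommand{\um}{\underline{m}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ud}{\underline{\delta}}
\newcommand{\uo}{\underline{1}}
\newcommand{\uz}{\underline{0}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sG}{\mathscr{G}}
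\newcommand{\sH}{\mathscr{H}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\indeg}{indeg}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Vasconcelos invariants via prime filtrations]{Asymptotic Vasconcelos invariants of products of ideals via prime filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I_1,\dots,I_r$ be homogeneous ideals of a Noetherian $\N$-graded ring $R$, and let $N\subseteq M$ be finitely generated graded modules. Write $\bI^{\un}=I_1^{n_1}\cdots I_r^{n_r}$. Fiorindo and Ghosh showed that, for large $\un$, each local Vasconcelos invariant of $\bI^{\un}M/\bI^{\un}N$ is a minimum of finitely many linear functions of $\un$, and they obtained the same conclusion for $M/\bI^{\un}N$ under two hypotheses. We give a short proof of their theorem by means of a prime filtration over the Rees algebra. It uses no Gr\"obner bases, and it yields the asymptotic stability of the associated primes instead of relying on it. We also reprove their theorem on the eventual linearity of the Vasconcelos invariant of $R/\bI^{\un}$. Finally, we show that the description for $M/\bI^{\un}N$ needs neither hypothesis if a constant function is allowed in the minimum.
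\end{abstract}
\maketitle

\section{Introduction}

The Vasconcelos invariant, or $v$-number, records the first degree in which an associated prime occurs as an annihilator. It was defined for ideals of polynomial rings in \cite{CSTPV}, in connection with Reed--Muller-type codes, and for modules in \cite{FG1}. If $X$ is a finitely generated graded module over a Noetherian $\N$-graded ring $R$, and $\fp$ is a homogeneous prime of $R$, one sets
\[
v_\fp(X):=\inf\{l\in\Z : (0:_Rx)=\fp \text{ for some } x\in X_l\},\qquad v(X):=\inf_\fp v_\fp(X).
\]
We take $\inf\emptyset=\infty$, so that $v_\fp(X)$ is finite exactly when $\fp\in\Ass_R(X)$.

For the powers of one ideal, eventual linearity of $v_\fp(R/I^n)$ is due to Conca \cite{Conca} over domains and, independently, to Ficarra--Sgroi \cite{FS} over polynomial rings. Versions for modules appear in \cite{FG1,GP}. In \cite{FG2}, Fiorindo--Ghosh treated products of powers of several ideals. Here linearity can fail, and they obtained a minimum of linear functions, in parallel with the maximum found by Bruns--Conca \cite{BC} for the regularity. The more recent articles \cite{GNP,IMS} weaken the hypotheses in the case of one ideal, taking the underlying linearity statements from \cite{FG1,GP}. The purpose of this note is to give a simpler proof of the main results of \cite{FG2}. We begin with the notation needed to state them.

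\begin{setup}\label{setup}
Throughout, $R$ is a commutative Noetherian $\N$-graded ring, and $N$ is a graded submodule of a finitely generated $\Z$-graded $R$-module $M$. For $1\le i\le r$, the ideal $I_i$ is generated by nonzero homogeneous elements $f_{i,1},\dots,f_{i,a_i}$ of degrees $d_{i,1},\dots,d_{i,a_i}$. We write $\bI:=I_1\cdots I_r$, and $\bI^{\un}:=I_1^{n_1}\cdots I_r^{n_r}$ for $\un\in\N^r$.
\end{setup}

\begin{para}
Tuples are compared entry by entry. We put $\uz:=(0,\dots,0)$, $\uo:=(1,\dots,1)$ and $\uw\cdot\un:=\sum_i w_in_i$. The phrase ``for $\un\gg\uz$'' means ``for all $\un\ge\um$, for a suitable $\um\in\N^r$''. The initial degree of a graded $R$-module $X$ is $\indeg(X):=\inf\{l:X_l\ne0\}$.
\end{para}

\begin{definition}
A function $F\colon\N^r\to\Z\cup\{\infty\}$ is \emph{admissible} if
\begin{equation}\label{eq:min}
F(\un)=\min\{\uw_k\cdot\un+c_k : 1\le k\le s\}\quad\text{for }\un\gg\uz,
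\end{equation}
where $c_k\in\Z$, and the $i$th entry of each $\uw_k$ belongs to $\{d_{i,1},\dots,d_{i,a_i}\}$. We allow $s=0$, which means that $F(\un)=\infty$ for $\un\gg\uz$.
\end{definition}

Finite minima and translations of the argument preserve the form \eqref{eq:min}. The first theorem is \cite[Thm.~1.5]{FG2}, with the stability of the associated primes and one further equality included in the statement. Its corollary is \cite[Cor.~1.6]{FG2}.

\begin{theorem}[Fiorindo--Ghosh]\label{thm:A}
Assume {\rm Setup~\ref{setup}}.
\begin{enumerate}[\rm (1)]
\item For $\un\gg\uz$, the set $\Ass_R(\bI^{\un}M/\bI^{\un}N)$ is a fixed set $\mathcal{B}^M_N(\bI)$. For every $\fp$ in it, $v_\fp(\bI^{\un}M/\bI^{\un}N)$ has the form \eqref{eq:min} with $s\ge1$.
\item Suppose that $(0:_MI_i)=0$ for every $i$, and that $\bI^{\underline{s}}M\subseteq N$ for some $\underline{s}\in\N^r$. For $\un\gg\uz$, the set $\Ass_R(M/\bI^{\un}N)$ is a fixed set $\mathcal{A}^M_N(\bI)$. For every $\fp$ in it, $v_\fp(M/\bI^{\un}N)$ has the form \eqref{eq:min} with $s\ge1$.
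\item Under the hypotheses of {\rm (2)}, there is $\um\in\N^r$ such that
\[
v_\fp(M/\bI^{\un+\uo}N)=v_\fp(\bI^{\un}M/\bI^{\un+\uo}N)=v_\fp(\bI^{\un}N/\bI^{\un+\uo}N)
\]
for all $\un\ge\um$ and all homogeneous primes $\fp$. In particular, $\mathcal{A}^M_N(\bI)=\mathcal{B}^M_{\bI N}(\bI)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:global}
The function $v(\bI^{\un}M/\bI^{\un}N)$ is admissible. Under the hypotheses of {\rm Theorem~\ref{thm:A}.(2)}, so is $v(M/\bI^{\un}N)$.
\end{corollary}

The second theorem is \cite[Thm.~1.7]{FG2}. It is stated there for polynomial rings over a domain, although the proof there also needs only that $R$ is a domain.

\begin{theorem}[Fiorindo--Ghosh]\label{thm:B}
In {\rm Setup~\ref{setup}}, let $R$ be a domain and let every $I_i$ be nonzero. Assume that $\ud:=(\indeg(I_1),\dots,\indeg(I_r))$ is not $\uz$. Then $\indeg(\bI^{\un}/\bI^{\un+\uo})=\ud\cdot\un$ for all $\un\in\N^r$, and there is $c\in\Z$ such that
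\[
v(R/\bI^{\un+\uo})=v(\bI^{\un}/\bI^{\un+\uo})=\ud\cdot\un+c\quad\text{for }\un\gg\uz.
\]
\end{theorem}

We keep the strategy of \cite{Conca,FG1,FG2}, which is to express a local $v$-number as an initial degree in a finitely generated module over the Rees algebra. The proof is simpler than that of \cite{FG2} at the following points.
\begin{enumerate}[\rm (a)]
\item To control initial degrees, \cite{FG2} follows \cite{BCRV}: the module is presented over a polynomial ring with Noetherian coefficients, degenerated by a term order, and then filtered by quotients by monomial primes. We filter the module itself. The primes need not be monomial, because the computation uses only that a product of nonzero elements of a domain is nonzero (Lemma~\ref{lem:domain}).
\item The formula for $v_\fp$ used in \cite{FG2} involves the other associated primes, so their stability must be imported beforehand from \cite{West,Hay}. Our Lemma~\ref{lem:local} involves $\fp$ alone, and stability becomes a consequence.
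\item The upper bound needed for Theorem~\ref{thm:B} comes from a single element with prime annihilator. This replaces the study of chains of colon submodules in \cite[Thm.~3.3]{FG2}.
\end{enumerate}
We also prove in a few lines the colon formula that \cite{FG2} quotes from \cite{KS}. Thus the only inputs are the Hilbert basis theorem and textbook facts on associated primes.

In \cite[Rmk.~4.7]{FG2}, it is left open whether $v_\fp(M/\bI^{\un}N)$ can fail to be eventually a minimum of linear functions when no $\bI^{\underline{s}}M$ lies in $N$. The same tools show that it cannot. For $r=1$ and $\fp\supseteq\bI$, more precise descriptions were obtained by Ghosh--Nanduri--Pramanik \cite{GNP}.

\begin{proposition}\label{prop:C}
Assume {\rm Setup~\ref{setup}}, and let $\fp$ be a homogeneous prime of $R$. There are an admissible function $F$ and a constant $c\in\Z\cup\{\infty\}$ such that
\[
v_\fp(M/\bI^{\un}N)=\min\{c,F(\un)\}\quad\text{for }\un\gg\uz.
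\]
If $\fp\notin\Ass_R(M)$, one can take $c=\infty$.
\end{proposition}

Section~\ref{sec:prelim} contains three short lemmas. In Section~\ref{sec:proofs}, we treat an arbitrary finitely generated graded module over the Rees algebra and deduce the statements above. Section~\ref{sec:examples} illustrates the method and shows that the constant in Proposition~\ref{prop:C} is needed.

\section{Preliminaries on modules over the Rees algebra}\label{sec:prelim}

\begin{para}
Let $t_1,\dots,t_r$ be indeterminates, and put $y_{i,j}:=f_{i,j}t_i$. The Rees algebra
\[
T:=R[\,y_{i,j}: 1\le i\le r,\ 1\le j\le a_i\,]=\bigoplus_{\un\in\N^r}\bI^{\un}t^{\un}
\]
is Noetherian. For a graded submodule $X$ of $M$, the Rees module $\sR(X):=\bigoplus_{\un}\bI^{\un}Xt^{\un}$ is a finitely generated $T$-submodule of $M[t]:=M[t_1,\dots,t_r]$. We give $xt^{\un}$ the degree $(\un,\deg x)\in\Z^{r+1}$. For $T$-modules, the words ``graded'' and ``homogeneous'' refer to this grading. If $\sL$ is a graded $T$-module, then $\sL_{\un}:=\bigoplus_{l\in\Z}\sL_{(\un,l)}$ is a graded $R$-module, and it is finitely generated if $\sL$ is.
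\end{para}

\begin{para}\label{facts}
Let $X$ be a finitely generated graded module over a Noetherian $\Z^q$-graded ring $A$. We use two standard facts; see \cite[Ch.~IV, \S3, no.~1]{Bour}.
\begin{enumerate}[\rm (1)]
\item Each associated prime of $X$ is homogeneous and is the annihilator of a homogeneous element.
\item $X$ has a \emph{prime filtration}: a finite chain of graded submodules from $0$ to $X$ whose factors are degree shifts of modules $A/P$, with $P$ a homogeneous prime.
\end{enumerate}
\end{para}

The initial degrees of the factors of a prime filtration can be computed directly.

\begin{lemma}\label{lem:domain}
For every homogeneous prime $P$ of $T$, the function $\indeg((T/P)_{\un})$ is admissible.
\end{lemma}

\begin{proof}
The $R$-module $(T/P)_{\un}$ is generated by the monomials in the $y_{i,j}$ having, for each $i$, exactly $n_i$ factors from $y_{i,1},\dots,y_{i,a_i}$. If, for some $i$, all of $y_{i,1},\dots,y_{i,a_i}$ lie in $P$, then $(T/P)_{\un}=0$ for $\un\ge\uo$. Otherwise, for each $i$ choose $j(i)$ with $y_{i,j(i)}\notin P$ and with $w_i:=d_{i,j(i)}$ as small as possible. Each generating monomial that is nonzero modulo $P$ has degree at least $\uw\cdot\un$. The monomial $\prod_i y_{i,j(i)}^{n_i}$ has exactly this degree, and it is nonzero modulo $P$ because $P$ is prime. As $R$ is $\N$-graded, $\indeg((T/P)_{\un})=\uw\cdot\un$ for all $\un\in\N^r$.
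\end{proof}

The next lemma is a variant of the description of $v_\fp$ as an initial degree in \cite{Conca} and \cite[Lem.~1.5]{FG1}.

\begin{lemma}\label{lem:local}
Let $\sL$ be a finitely generated graded $T$-module, and let $\fp$ be a homogeneous prime of $R$. There are graded $T$-submodules $\sK'\subseteq\sK\subseteq\sL$ such that $v_\fp(\sL_{\un})=\indeg((\sK/\sK')_{\un})$ for all $\un$.
\end{lemma}

\begin{proof}
Set $\sK:=(0:_{\sL}\fp)$. It contains every element whose annihilator in $R$ is $\fp$. Let $\sK'$ be the $T$-submodule generated by those homogeneous elements of $\sK$ that are killed by some element of $R\smallsetminus\fp$. Since $R\smallsetminus\fp$ is multiplicatively closed, every element of $\sK'$ is killed by some element of $R\smallsetminus\fp$. Hence a homogeneous $x\in\sK$ lies outside $\sK'$ if and only if $(0:_Rx)=\fp$.
\end{proof}

Part (2) of the last lemma is known; compare \cite[Lem.~1.3]{KS} and \cite[Cor.~2.1]{Dao}. The proof is a form of the usual Artin--Rees argument.

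\begin{lemma}\label{lem:colon}
For a homogeneous ideal $J$ of $R$, consider the graded $T$-submodule $\sH:=\bigoplus_{\un\in\N^r}(\bI^{\un}N:_MJ)\,t^{\un}$ of $M[t]$.
\begin{enumerate}[\rm (1)]
\item The $T$-module $\sH/(0:_MJ)[t]$ is finitely generated.
\item If $(0:_M\bI)=0$, then $(\bI^{\un+\uo}N:_M\bI)=\bI^{\un}N$ for $\un\gg\uz$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $J=(g_1,\dots,g_q)$. The $T$-linear map $x\mapsto(g_1x,\dots,g_qx)$ sends $\sH$ into the Noetherian module $\sR(N)^{\oplus q}$, and its kernel is $(0:_MJ)[t]$.

(2) Take $J=\bI$. By (1), $\sH$ has finitely many generators $h_kt^{\uu_k}$. If $\un\ge\uu_k$ for all $k$, then $(\bI^{\un}N:_M\bI)=\sum_k\bI^{\un-\uu_k}h_k$. For such $\un$, it follows that
\[
(\bI^{\un+\uo}N:_M\bI)=\bI\,(\bI^{\un}N:_M\bI)\subseteq\bI^{\un}N.
\]
The opposite inclusion is clear.
\end{proof}

\section{Proof of the results}\label{sec:proofs}

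We start with the counterpart of \cite[Thm.~3.1]{FG2}. Its assertion on associated primes is due to West \cite{West}.

\begin{theorem}\label{thm:module}
Let $\sL$ be a finitely generated graded $T$-module. The functions $\indeg(\sL_{\un})$, $v(\sL_{\un})$ and, for every homogeneous prime $\fp$ of $R$, $v_\fp(\sL_{\un})$ are admissible. Moreover, $\Ass_R(\sL_{\un})$ is independent of $\un$ for $\un\gg\uz$.
\end{theorem}

\begin{proof}
Take a prime filtration of $\sL$, with factors $(T/P_k)(-\uu_k,-b_k)$ for $1\le k\le q$. A graded piece of $\sL$ is nonzero if and only if the same piece of some factor is nonzero. Therefore
\[
\indeg(\sL_{\un})=\min_{1\le k\le q}\big\{\indeg((T/P_k)_{\un-\uu_k})+b_k\big\},
\]
which is admissible by Lemma~\ref{lem:domain}. Applying this conclusion to the finitely generated module $\sK/\sK'$ of Lemma~\ref{lem:local} shows that $v_\fp(\sL_{\un})$ is admissible.

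Every nonzero element of $T/P_k$ has annihilator $\fp_k:=P_k\cap R$ in $R$. So the filtration gives $\Ass_R(\sL_{\un})\subseteq\{\fp_1,\dots,\fp_q\}$ for all $\un$, and $v(\sL_{\un})=\min_kv_{\fp_k}(\sL_{\un})$ is admissible. Finally, $\fp_k\in\Ass_R(\sL_{\un})$ if and only if $v_{\fp_k}(\sL_{\un})<\infty$, by \ref{facts}.(1). By admissibility, this condition does not depend on $\un$ for $\un\gg\uz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A} and Corollary~\ref{cor:global}]
Part (1) and the first assertion of the corollary are Theorem~\ref{thm:module} for $\sL=\sR(M)/\sR(N)$. For $\fp\in\mathcal{B}^M_N(\bI)$ the function $v_\fp(\sL_{\un})$ is eventually finite, so $s\ge1$.

Next we prove (3). If $I_1\cdots I_rx=0$ for some $x\in M$, then cancelling the ideals one at a time gives $x=0$. Thus Lemma~\ref{lem:colon}.(2) applies; let its conclusion hold for all $\un\ge\um$, and fix such an $\un$. Suppose that $x\in M$ and that $\fp=(\bI^{\un+\uo}N:_Rx)$ is prime. Since $\bI^{\underline{s}}M\subseteq N$, the prime $\fp$ contains $\bI^{\underline{s}+\un+\uo}$. Hence it contains some $I_i$, and therefore $\bI$. Consequently
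\[
x\in(\bI^{\un+\uo}N:_M\bI)=\bI^{\un}N.
\]
So the three graded modules
\[
\bI^{\un}N/\bI^{\un+\uo}N\ \subseteq\ \bI^{\un}M/\bI^{\un+\uo}N\ \subseteq\ M/\bI^{\un+\uo}N
\]
have the same elements with prime annihilator. They therefore have the same associated primes, and the same local and global $v$-numbers. This proves (3).

The middle module is $\bI^{\un}M/\bI^{\un}(\bI N)$, to which the first paragraph applies with $\bI N$ in place of $N$. Replacing $\un$ by $\un-\uo$ now gives (2) and the second assertion of the corollary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Number the generators so that $d_{i,1}=\delta_i=\min_jd_{i,j}$. Set $\sG:=T/\bI T$, so that $\sG_{\un}=\bI^{\un}/\bI^{\un+\uo}$. The ideal $\bI^{\un}$ is zero in degrees below $\ud\cdot\un$, and it contains the nonzero element $\prod_if_{i,1}^{n_i}$ of degree $\ud\cdot\un$. This element is not in $\bI^{\un+\uo}$, because $\ud\cdot(\un+\uo)>\ud\cdot\un$. Hence $\indeg(\sG_{\un})=\ud\cdot\un$, and no power of $y:=y_{1,1}\cdots y_{r,1}$ lies in $\bI T$.

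Choose a minimal prime $P$ of $\bI T$ with $y\notin P$. Then $P\in\Ass_T(\sG)$, so $P=(0:_Tg)$ for a homogeneous $g\in\sG$, say of degree $(\uu,b)$. Since $P$ is prime and $y\notin P$, each $y^eg$ also has annihilator $P$ in $T$. Its annihilator in $R$ is thus the prime $P\cap R$, and so
\begin{equation}\label{eq:upper}
v(\sG_{\uu+e\uo})\le b+e\,(\ud\cdot\uo)\quad\text{for all }e\in\N.
\end{equation}
By Theorem~\ref{thm:module}, $v(\sG_{\un})$ has the form \eqref{eq:min}, and $\uw_k\ge\ud$ for all $k$. Letting $e\to\infty$ in \eqref{eq:upper}, we find some $k$ with $\uw_k\cdot\uo\le\ud\cdot\uo$, that is, with $\uw_k=\ud$. If $\uw_l\ne\ud$, then $(\uw_l-\ud)\cdot\un\ge\min_in_i$, so the $l$th term of \eqref{eq:min} exceeds the $k$th for $\un\gg\uz$. Therefore $v(\sG_{\un})=\ud\cdot\un+c$ for $\un\gg\uz$, where $c:=\min\{c_k:\uw_k=\ud\}$. Finally, Theorem~\ref{thm:A}.(3) with $M=N=R$ gives $v(R/\bI^{\un+\uo})=v(\sG_{\un})$ for $\un\gg\uz$.
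\end{proof}

The two theorems of Fiorindo--Ghosh are now proved. We turn to the extension.

\begin{proof}[Proof of Proposition~\ref{prop:C}]
Set $Z:=(0:_M\fp)$, and apply Lemma~\ref{lem:colon}.(1) with $J=\fp$. Choose finitely many homogeneous elements that generate $\sH$ modulo $Z[t]$. Together with $\sR(N)$, they generate a finitely generated graded $T$-module $\sE=\bigoplus_{\un}E_{\un}t^{\un}$ such that
\[
\bI^{\un}N\subseteq E_{\un}\quad\text{and}\quad(\bI^{\un}N:_M\fp)=Z+E_{\un}\quad\text{for all }\un\in\N^r.
\]
The class of a homogeneous $x\in M$ in $M/\bI^{\un}N$ has annihilator $\fp$ if and only if $x\in Z+E_{\un}$ and $x$ has nonzero image in $(M/\bI^{\un}N)_\fp$. In that case, write $x=z+x'$ with $z\in Z$ and $x'\in E_{\un}$ homogeneous of the same degree as $x$. At least one of $z$ and $x'$ has nonzero image in $(M/\bI^{\un}N)_\fp$, and so its class also has annihilator $\fp$. It follows that
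\[
v_\fp(M/\bI^{\un}N)=\min\{c(\un),\,v_\fp(E_{\un}/\bI^{\un}N)\},
\]
where $c(\un)$ is the infimum of the degrees of the homogeneous $z\in Z$ with nonzero image in $(M/\bI^{\un}N)_\fp$.

The second term is admissible, by Theorem~\ref{thm:module} for $\sE/\sR(N)$. Every $z$ counted by $c(\un)$ is nonzero in $M_\fp$, hence has annihilator $\fp$ in $M$. Thus $c(\un)\ge v_\fp(M)$, and $c(\un)$ attains a least value $c\in\Z\cup\{\infty\}$, say at $\um$. For $\un\ge\um$ we have $\bI^{\un}N\subseteq\bI^{\um}N$, so $c(\un)\le c(\um)$ and therefore $c(\un)=c$. If $\fp\notin\Ass_R(M)$, then $c\ge v_\fp(M)=\infty$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $K$ be a field. All variables below have degree one. We first revisit \cite[Ex.~4.3]{FG2}, to show how the linear functions are read off from a prime filtration.

\begin{example}
Let $R=K[x,y]/(xy)$, $\fm=(x,y)$, $I_1=(x,y^2)$ and $I_2=(x^2,y)$. Then, for all $m,n\in\N$,
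\[
v_\fm\big(I_1^mI_2^n/I_1^{m+1}I_2^{n+1}\big)=\min\{m+2n+2,\ 2m+n+2\}.
\]
\end{example}

\begin{proof}
We have $I_1^mI_2^n=(x^{m+2n},y^{2m+n})$. Apply Lemma~\ref{lem:local} to $\sL=T/\bI T$ and $\fm$. Here $\sK'=0$, since $\fm$ is maximal, and the classes of $x^{m+2n+2}$ and $y^{2m+n+2}$ form a $K$-basis of $\sK_{(m,n)}$. Hence $\sK$ is the direct sum of the cyclic modules generated by the classes of $x^2$ and $y^2$ in $\sL_{\uz}$. Up to a shift by $(\uz,2)$, these are quotients of $T$ isomorphic to the polynomial rings $K[xt_1,x^2t_2]$ and $K[y^2t_1,yt_2]$. They are the factors of a prime filtration of $\sK$, and they contribute $m+2n+2$ and $2m+n+2$ respectively.
\end{proof}

The second example shows that the constant in Proposition~\ref{prop:C} can be needed when either hypothesis of Theorem~\ref{thm:A}.(2) is dropped, and that Theorem~\ref{thm:A}.(3) can then fail.

\begin{example}
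Let $R=K[x]$, $r=1$ and $I=(x)$. In each of the cases
\begin{enumerate}[\rm (1)]
\item $M=R$, $N=0$ and $\fp=(0)$,
\item $M=N=R\oplus R/(x)$ and $\fp=(x)$,
\end{enumerate}
exactly one of the two hypotheses holds, and for all $n\ge1$,
\[
v_\fp(M/I^{n+1}N)=0,\qquad v_\fp(I^nM/I^{n+1}N)=n.
\]
\end{example}

\begin{proof}
In (1), we have $(0:_MI)=0$, but no $I^sM$ lies in $N$. The two modules are $R$ and $R(-n)$. In (2), we have $M\subseteq N$, but $(0:_MI)\neq0$. The two modules are $R/(x^{n+1})\oplus R/(x)$ and $(R/(x))(-n)$. The stated values follow.
\end{proof}

\end{document}
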